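# How to Compute and Eliminate Finite Size Errors in Nucleation Barriers: The Case of Spanning Critical Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest finite size errors in simulations of crystal nucleation come from critical nuclei that join their periodic images. Existing heuristics detect such nuclei, but give neither the size of the error nor the box size at which it vanishes. Here we determine both exactly within the capillarity model of classical nucleation theory, assuming no symmetry or topology for the nucleus. For every contact angle, and every rectangular substrate wide enough to hold the classical critical cap, the barrier is $\Delta G_\infty\min\{1,L/L_c\}$. Here $L$ is the shorter side of the substrate, and $L_c$ is twice the volume of the cap divided by the area of its side view. For homogeneous nucleation in a cubic box, $L_c$ is $8/3$ of the critical radius. Since $L_c$ always exceeds the diameter of the nucleus by more than 17%, no buffer of fixed thickness can protect the barrier for large nuclei. The formula is consistent with published rates of heterogeneous ice nucleation.

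## I. Introduction

A nucleation rate computed in a periodic box is meant to describe a macroscopic sample. The box, however, lets a nucleus shed interfacial area by merging with its own image. The rate depends exponentially on the barrier, so even a modest saving can change it by orders of magnitude.

Such artifacts were recognized in early simulations of the Lennard-Jones liquid [1,2]. Hussain and Haji-Akbari [3] studied them systematically for ice on substrates of sixteen sizes. They traced errors of up to four orders of magnitude to *spanning* critical nuclei, and they proposed tests for spanning and for proximity to an image. They also recommended boxes sufficiently larger than $l_{\rm cr}+2l_d$, where $l_{\rm cr}$ is the size of the nucleus and $l_d$ is a structural decay length of the liquid. They later found that spanning explains almost all of the size dependence in homogeneous nucleation as well [4].

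The usual quantitative criterion compares shapes of equal volume [5–8]. A sphere of radius $R$ in a cubic box has less area than the corresponding cylinder when $L>3R$. Following partial results [9,10], a proof that no other shape does better was recently announced [11]. A barrier, however, is not a fixed-volume quantity. For $9R/4<L<3R$, with $R$ the critical radius, the least free energy at given volume peaks at the switch from sphere to cylinder, where neither shape is in equilibrium.

Critical spheres and cylinders have been compared directly in the theory of vacuum decay [12], for one periodic direction and rotationally symmetric shapes. A simulation box also admits nuclei that span in several directions, and a substrate removes the rotational symmetry. Such shapes cannot be dismissed in advance: in some doubly periodic cells, a perforated surface beats all the elementary ones at fixed volume [13].

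Here we find the lowest critical nucleus among all shapes, for every contact angle. This gives a necessary and sufficient condition for the classical barrier to be unaffected by the box, and the exact error when the condition fails. All results are analytical.

## II. Methods

### A. System Description and Free Energy

The substrate is the plane $z=0$, with periods $L\le L'$ that make it a flat torus $\mathbb T$. The liquid fills $z>0$ at fixed pressure. A nucleus $E$ is a bounded connected open subset of $\mathbb T\times(0,\infty)$. Its interface $\Sigma$ with the liquid is smooth and embedded. It meets the substrate, if at all, transversally along a contact line $\Gamma$.

Let $A$ be the area of $\Sigma$, $S_0$ the covered substrate area, $V$ the volume and $\mathbf n$ the outward normal. The work of formation is $\gamma(A-cS_0)-\rho_s|\Delta\mu|V$. Here $\gamma$ is the surface tension, $\rho_s$ the crystal density, $\Delta\mu$ the driving force, and $c=\cos\theta$ for a contact angle $0<\theta<\pi$.

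In the derivations, lengths are in units of $R=2\gamma/(\rho_s|\Delta\mu|)$ and energies are in units of $\gamma R^2$. The work is then

$$F=P-2V,\qquad P=A-cS_0=\int_\Sigma(1-cn_z).\tag{1}$$

### B. Critical Nuclei

A nucleus is *stationary* if its principal curvatures satisfy $\kappa_1+\kappa_2=2$ and if $n_z=c$ on $\Gamma$. The second variation for a normal displacement $f$ is [14]

$$Q(f)=\int_\Sigma\big(|\nabla f|^2-|\mathrm{II}|^2f^2\big)-\cot\theta\int_\Gamma\kappa_\nu f^2 .\tag{2}$$

Here $|\mathrm{II}|^2=\kappa_1^2+\kappa_2^2=|\nabla\mathbf n|^2$, and $\kappa_\nu$ is the curvature along the outward conormal $\nu$ of $\Gamma$. We use the standard identities $\nabla^2z=-2n_z$ and $\nabla^2\mathbf n=-|\mathrm{II}|^2\mathbf n$ on $\Sigma$. Translation invariance gives $Q(n_x)=Q(n_y)=0$.

Following Langer [15], a *critical nucleus* is a stationary nucleus with exactly one unstable mode. The *barrier* $\Delta G(L)$ is the least work of formation of a critical nucleus.

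Two stationary shapes are elementary. The spherical *cap* has radius 1, and its lateral diameter is $D=2\sin\theta$ for $\theta\le\pi/2$ and $D=2$ otherwise. The *ridge* is a segment of a cylinder of radius $1/2$ that closes across the box. The work $W$ of the cap and the work $w$ per unit length of the ridge are

$$W=\frac\pi3(1-c)^2(2+c),\qquad w=\frac{B_0}{2},\qquad B_0=\theta-\sin\theta\cos\theta .\tag{3}$$

Note that $W$ is also the volume of the cap, and $B_0$ is the area of its side view.

Set $L_c=W/w$. If $r(z)$ is the horizontal radius of the cap, then $L_c=\pi\int r^2dz/\int r\,dz$. Since $|dz|=r\,dr/\sqrt{1-r^2}$, the ratio $L_c/\pi$ is a mean of $r\in[0,D/2]$ whose weight is $r^2$ times a nondecreasing function. Hence

$$\frac{3\pi}{8}D\le L_c\le\frac\pi2D.\tag{4}$$

### C. Characterizing Spanning Nuclei

Unroll the box and take one connected component of the unrolled nucleus. The translations that preserve it form a lattice, whose dimension we call the *rank* of $E$. Spanning nuclei are those of positive rank. Two inequalities will be used repeatedly.

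*Volume bound.* Every stationary nucleus satisfies

$$P\ge3V,\quad\text{or equivalently}\quad P\le3F.\tag{5}$$

This is the capillary Heintze–Karcher inequality, and the proof in Ref. [16] carries over to a periodic box as follows. For $\mathbf y\in E$, enlarge the ball with center $\mathbf y-rc\,\mathbf e_z$ and radius $r$ until it first touches the unrolled interface, at a point $\mathbf x$. On the substrate, the normal of this ball has vertical component $c-y_z/r<c$. Its contact angle thus exceeds $\theta$, so the first contact cannot be on $\Gamma$.

Therefore $\mathbf y=\mathbf x-r(\mathbf n-c\,\mathbf e_z)$ with $r\kappa_i\le1$, and in particular $r\le1$. This parametrization has Jacobian $(1-cn_z)(1-r\kappa_1)(1-r\kappa_2)\le(1-cn_z)(1-r)^2$. Integration gives $V\le P/3$. The same proof with $c=0$ applies when there is no substrate.

*Hole bound.* Let an open set $U\subset\mathbb T$ contain loops in two independent directions, and let $U_t$ be its $t$-neighborhood. Then

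$$|U_t|\le|U|+\beta t+O(t^2)\quad\Longrightarrow\quad4\pi(|\mathbb T|-|U|)\le\beta^2 .\tag{6}$$

Indeed, the complement of the two loops contains no spanning loop, so it lifts isometrically to the plane. If $|U|<|\mathbb T|$, the Brunn–Minkowski inequality gives $\sqrt{|\mathbb T|-|U|}\ge\sqrt{|\mathbb T|-|U_t|}+\sqrt\pi\,t$ for small $t$. Letting $t\to0$ proves Eq. (6).

## III. Results and Discussions

### A. Summary of Nucleation Barriers

We state the result in physical units. Let $\Delta G_\infty=\gamma R^2W$ be the classical barrier, and let $V^*$ and $A^*$ be the volume and side-view area of the critical cap.

**Theorem.**

(a) *For every $0<\theta<\pi$ and every $L\ge D$,*

$$\boxed{\;\Delta G(L)=\Delta G_\infty\min\Big\{1,\frac{L}{L_c}\Big\},\qquad L_c=\frac{2V^*}{A^*}=\frac{2\pi R}{3}\,\frac{(1-\cos\theta)^2(2+\cos\theta)}{\theta-\sin\theta\cos\theta}.\;}\tag{7}$$

*The only lowest critical nuclei are the cap if $L>L_c$, a ridge of length $L$ if $L<L_c$, and both if $L=L_c$.*

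(b) *If $\theta\le\pi/2$ and $L\ge D$, every spanning critical nucleus costs at least $\Delta G_\infty L/L_c$.*

(c) *For homogeneous nucleation in a cubic box of side $L\ge9R/4$, statement (a) holds with the sphere, the cylinder, $\Delta G_\infty=4\pi\gamma R^2/3$ and $L_c=8R/3$. Every spanning critical nucleus costs at least $\Delta G_\infty\min\{L,\pi R\}/L_c$.*

Table I lists the threshold. We prove the theorem by treating each rank in turn, with three auxiliary calculations in the appendices.

**Table I.** Threshold box size relative to the diameter of the critical nucleus.

| $\theta$ | $\to0$ | $60^\circ$ | $90^\circ$ | $120^\circ$ | $150^\circ$ | homogeneous |
|---|---|---|---|---|---|---|
| $L_c/D$ | $3\pi/8$ | 1.23 | $4/3$ | 1.40 | 1.36 | $4/3$ |

### B. Nuclei That Span at Most One Direction

A nucleus of rank one can be regarded as periodic along a single horizontal axis $x$, with period $\ell\ge L$, and bounded in $y$ and $z$. Rank zero is included by taking $\ell$ large. We show that every such stationary nucleus has

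$$F\ge\min\{W,\ell w\}.\tag{8}$$

Let $a(x)=\xi(x)^2$ be the area of the section at $x$, and let $\xi_-$ and $\xi_+$ be the extreme values of $\xi$. For all shapes used here, $|n_x|=1$ only on a set of zero area, so $a$ is absolutely continuous. Let $B(t)$ be the area of the vertical section of the cap at distance $t\in[0,D/2]$ from its axis. It decreases from $B_0$ to zero.

*Step 1: slicing.* For any choice of $t(x)\in[0,D/2]$,

$$P\ge\int_0^\ell\Big(t\,|a'|+2\sqrt{B(t)}\,\xi\Big)dx.\tag{9}$$

To see this, put $r=\sqrt{1-t^2}$ and integrate $1\ge t|n_x|+r\sqrt{1-n_x^2}$ over $\Sigma$. This gives $P\ge\int(t|a'|+rp-cp_0)\,dx$, where $p$ and $p_0$ are the lengths over which the section meets the liquid and the substrate.

The planar set $\{y^2+z^2\le r^2,\ z\ge c\}$ has area $B(t)$. Its support function is at most $r$ in every direction and at most $-c$ downward. Wulff's inequality states that the integral of this support function over the boundary normals of a region of area $a$ is at least $2\sqrt{B(t)a}$. Hence $rp-cp_0\ge2\sqrt{B(t)}\,\xi$, which proves Eq. (9).

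*Step 2: balanced shapes.* Call a shape, stationary or not, *balanced* if $\xi_-+\xi_+=\sqrt{B_0}$. For such a shape put $\eta=4\xi_-\xi_+/B_0\in[0,1]$. Since $\xi+\xi_-\xi_+/\xi\le\sqrt{B_0}$ on $[\xi_-,\xi_+]$, we may choose $t$ so that $\sqrt{B(t)}=\xi+\xi_-\xi_+/\xi$. The last term is omitted if $\xi_-=0$. With this choice, $2\sqrt{B(t)}\,\xi-2\xi^2=\eta w$ in every section.

The function $a$ traverses its range at least twice per period, so

$$F\ge\eta\ell w+2\int_{\xi_-^2}^{\xi_+^2}t\,da=\eta\ell w+I(\eta),\qquad I(\eta)=2\int_0^{D/2}\!\sqrt{B\,(B-\eta B_0)_+}\;dt.\tag{10}$$

The equality follows by exchanging the order of integration: the squares of the two roots of $\xi^2-\sqrt B\,\xi+\eta B_0/4$ differ by $\sqrt{B(B-\eta B_0)}$. Appendix A shows that $I(\eta)\ge(1-\eta)W$, strictly for $0<\eta<1$. Every balanced shape therefore satisfies

$$F\ge\eta\,\ell w+(1-\eta)W.\tag{11}$$

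*Step 3: balancing a stationary nucleus.* Let $E_\lambda$ be the image of $E$ under $(x,y,z)\mapsto(x,\lambda y,\lambda z)$, and put $Y=\int_\Sigma n_x^2$. Then

$$F(E_\lambda)=\lambda\int_\Sigma\sqrt{1+(\lambda^2-1)n_x^2}-\lambda cS_0-2\lambda^2V .$$

Stationarity at $\lambda=1$ gives $P+Y=4V$, so $Y\le V$ by Eq. (5). Using $\sqrt{1+u}\le1+u/2$, we obtain

$$F(E_\lambda)\le F(E)-(\lambda-1)^2\Big[2V-\frac{\lambda+2}{2}\,Y\Big]\le F(E),\qquad0<\lambda\le2.\tag{12}$$

Equation (9) with $t=0$ gives $2\sqrt{B_0}\int\xi\le P\le4V\le4\xi_+\int\xi$, so $\xi_+\ge\sqrt{B_0}/2$. The factor $\lambda=\sqrt{B_0}/(\xi_-+\xi_+)$ that balances $E$ is thus at most 2. Equations (11) and (12) now give Eq. (8).

*Equality.* A nucleus of rank one has $\eta>0$, so equality in Eq. (8) requires $\eta=1$. Then $t\equiv0$, and equality in Step 1 forces $n_x\equiv0$. The nucleus is a ridge, because a detached cylinder costs $\pi\ell/2>\ell w$. A stationary nucleus of rank zero is the cap or a detached sphere, by the reflection theorems of Alexandrov and Wente [17]. The sphere costs $4\pi/3>W$.

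*The bound is attained.* We must check that the cap, and the ridge with $\ell=L\le L_c$, have only one unstable mode. Both are balanced, and by Eq. (11) both minimize $F$ among nearby balanced shapes. By Eq. (12), the dilation is an unstable mode.

If there were a second one, we could extend the dilation to a two-parameter family in which $F$ has a strict local maximum. On a small circle in that family, $\xi_-+\xi_+-\sqrt{B_0}$ has opposite signs at the two pure dilations. The circle would thus contain a balanced shape of lower work, a contradiction.

For $\theta\le\pi/2$, Appendix C shows further that ridges and detached cylinders are the only critical nuclei of rank one. These all have $F\ge Lw$, as part (b) requires.

### C. Nuclei That Span Two Directions

In this subsection we use only that $\mathbb T$ has shortest period at least $L$ and area at least $L^2$. Let $S(z)$ be the area of the horizontal section of a stationary nucleus. Integrating $\nabla^2z=-2n_z$ over the part of $\Sigma$ above height $z$ gives the force balance

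$$\oint\sqrt{1-n_z^2}\;ds=2S(z).\tag{13}$$

Integrating Eq. (13) over $z$ gives $\int_\Sigma(1-n_z^2)=2V$, and therefore

$$F=\int_\Sigma n_z^2-cS_0.\tag{14}$$

#### 1. Obtuse Contact Angles

Let $c<0$ and $L\ge2$. We show that every stationary nucleus of rank two has

$$F>w\min\{L,\pi\}.\tag{15}$$

This suffices, because $\pi w\ge W$ by Eq. (4). The hypotheses on $\mathbb T$ survive a decrease of $L$, so we may assume $2\le L\le\pi$.

*Step 1: the shadow is large.* Let $U$ be the vertical projection of $E$. Above any point of $U_t$, lower a ball of radius $t$ until it touches the nucleus. The direction from the contact point to the center cannot point downward. Every outward normal direction on the covered substrate and on $\Gamma$ does point downward, so the contact is in the interior of $\Sigma$.

At such a contact, $1+t\kappa_i\ge0$. The map from the contact point to the projected center has Jacobian $n_z(1+t\kappa_1)(1+t\kappa_2)\le(1+t)^2n_z$. Contact points with $n_z>0$ are visible from above, so they project injectively into $U$. Thus $|U_t|\le(1+t)^2|U|$, and Eq. (6) gives

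$$|U|^2+\pi|U|\ge\pi L^2.\tag{16}$$

The positive root $\sqrt{\pi L^2+\pi^2/4}-\pi/2$ is convex in $L$. Its tangent at $L=2$, rounded down, gives

$$S_+:=\int_\Sigma(n_z)_+\ \ge\ |U|\ \ge\ S_L:=2.306+1.62\,(L-2).\tag{17}$$

*Step 2: each unit of shadow has a minimum cost.* At a regular height $z$, let $m$, $q$ and $v$ be the integrals of $1$, $n_z^2$ and $|n_z|$ along the level curve, taken with the measure $ds/\sqrt{1-n_z^2}$. Their integrals over $z$ are the corresponding surface integrals. Let $p$ be the length of the level curve, and put $t=\sqrt{q/m}$.

Equation (13) reads $m-q=2S$. The Cauchy–Schwarz inequality gives $v\le tm$ and $p^2\le2Sm$, so $t^2\ge1-4S^2/p^2$. On a flat torus, $p^2\ge\min\{4\pi S,\,4L^2,\,4\pi(|\mathbb T|-S)\}$ [18]. The third entry exceeds the second when $S\le L$. Hence, for all $S$,

$$t\ge\tau(S):=\big(1-\max\{S/\pi,\ S^2/L^2\}\big)_+^{1/2}.$$

Fix $t_0=0.23$ and $\delta=t_0^2$. The function $g(t)=t+\delta/t$ has its minimum at $t_0$, so $G(s):=g(\max\{\tau(s),t_0\})$ is nonincreasing. Moreover

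$$q+\delta m=tm\,g(t)\ge v\,G(S).$$

The resulting inequality also holds when $t=0$, since then $v=0$. Equations (5) and (14) now give

$$(1+3\delta)F\ \ge\ F+\delta P\ \ge\ \int v\,G(S)\,dz+(1+\delta)|c|S_0 .\tag{18}$$

*Step 3: summing over heights.* Put $\sigma(z)=\int_z^\infty v$, which runs from $0$ at the top to $2S_+-S_0$ at the substrate. Integrating $n_z$ downward from the top gives $S\le\sigma$. Integrating it upward from the substrate gives $S\le2S_+-\sigma$. The integral in Eq. (18) is therefore at least $\int_0^{S_+}G+\int_{S_0}^{S_+}G$. With Eq. (17),

$$(1+3\delta)F\ge\int_0^{S_L}\Big(G+\min\{G,(1+\delta)|c|\}\Big)ds.\tag{19}$$

The right side no longer depends on the nucleus. Appendix B shows that it exceeds $(1+3\delta)Lw$, which proves Eq. (15).

#### 2. Acute and Right Contact Angles

Let $c\ge0$ and $L\ge2\sin\theta$. We show that every critical nucleus of rank two has $F>Lw$. The side view of the cap lies inside the half-ellipse with semi-axes $\sin\theta$ and $1-c$, so

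$$w\le\frac\pi4(1-c)\sin\theta.\tag{20}$$

If the nucleus is detached, the proof of Eq. (16) still applies. It gives $|U|\ge L\sin\theta$, since otherwise the left side of Eq. (16) would be below $(1+\pi/2)L^2$. Equations (14) and (5) give $F\ge(2|U|)^2/A\ge4|U|^2/(3F)$. Thus $F>|U|>Lw$.

Now let the nucleus touch the substrate, and join it to its mirror image in $z=0$. For $\theta<\pi/2$, the union has a convex edge along $\Gamma$, which a smooth surface cannot touch from inside. For $\theta=\pi/2$ there is no edge. Alexandrov's reflection argument with horizontal planes therefore applies. A first contact at positive height would give the bounded union a second horizontal mirror plane, which is impossible.

It follows that $\Sigma$ is a graph over the covered region, with $n_z>0$ in its interior. Having rank two, this region is a torus with $k\ge1$ discs removed. The geodesic curvature of $\Gamma$ in $\Sigma$ is $c$ times its planar curvature, so the Gauss–Bonnet theorem gives

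$$\int_\Sigma\kappa_1\kappa_2=2\pi(1-c)\chi(\Sigma),\qquad\chi(\Sigma)=-k.\tag{21}$$

We next use conformal test functions, in the manner of Hersch [19] and Nunes [20]. By Gabard's theorem [21], a compact Riemann surface of genus $j$ with $k\ge1$ boundary curves has a proper holomorphic map onto the disc of degree at most $j+k$. Identify the disc conformally with the part $N_z\ge c$ of the unit sphere. This gives a map $\mathbf N$ on $\Sigma$ with $N_z=c$ on $\Gamma$ and

$$\int_\Sigma|\nabla\mathbf N|^2\le4\pi(1-c)(1+k).$$

After an automorphism of the disc, we may assume that $N_x$ and $N_y$ are orthogonal to the unstable mode, which is positive. Indeed, as the automorphism degenerates toward a point of the boundary circle, the weighted mean of $(N_x,N_y)$ tends to that point. By a winding number argument, the mean vanishes for some automorphism. As there is only one unstable mode, $Q(N_x)\ge0=Q(n_x)$ and $Q(N_y)\ge0=Q(n_y)$.

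Since $n_z$ is a positive solution of $\nabla^2f+|\mathrm{II}|^2f=0$, the form $Q$ is nonnegative on functions that vanish on $\Gamma$, and $n_z$ is $Q$-orthogonal to them. Applying this to $N_z-n_z$ gives $Q(N_z)\ge Q(n_z)$.

Add the three inequalities. The terms without derivatives cancel because $|\mathbf N|=|\mathbf n|=1$, leaving

$$4\pi(1-c)(1+k)\ge\int_\Sigma|\nabla\mathbf n|^2=4A+4\pi(1-c)k .$$

Hence $A\le\pi(1-c)$.

Write $S_0=\pi s\sin^2\theta$ and $l=L/\sin\theta\ge2$. At $z=0$, Eq. (13) gives $|\Gamma|=2\pi s\sin\theta$. Equation (6) with $\beta=|\Gamma|$ then gives $s^2+s\ge l^2/\pi$. Since $l/4+\sqrt l/2<l^2/\pi$ for $l\ge2$, we have $s^2>l/4$, and in particular $s>1/2$. Finally, Eqs. (14) and (20) give

$$F\ge\frac{S_0^2}{A}-cS_0\ge\pi s\,[(1+c)s-c]\sin^2\theta\ge\pi(1-c)s^2\sin^2\theta>\frac\pi4(1-c)L\sin\theta\ge Lw .$$

This completes the proof of parts (a) and (b).

### D. Homogeneous Nucleation

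A nucleus of rank at most two in a cubic box is bounded transverse to its periods once unrolled. It can therefore be treated as a detached nucleus above a fictitious substrate. Any two-dimensional sublattice of $L\mathbb Z^3$ has shortest period at least $L$ and cell area at least $L^2$. Sections III B and III C 1 apply with $c=-1$, $W=4\pi/3$ and $w=\pi/2$, and Appendix C also covers detached nuclei. It remains to exclude critical nuclei of rank three when $L\ge9/4$.

A compact flat three-dimensional region with strictly mean-convex boundary is a handlebody [22]. Thus $\Sigma$ is connected and has genus $j\ge3$. It admits a conformal map to the sphere of degree at most $\lfloor(j+3)/2\rfloor$. Making the components of this map orthogonal to the unstable mode [19] gives the known bound [23]

$$4A+8\pi(j-1)=\int_\Sigma|\mathrm{II}|^2\le8\pi\lfloor(j+3)/2\rfloor,\qquad\text{so}\quad A\le2\pi .$$

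Choose the box axis $z$ so that $u:=\int_\Sigma|n_z|\le A/\sqrt3\le2\pi/\sqrt3$. Since $\big(\int_\Sigma\sqrt{1-n_z^2}\big)^2+u^2\le A^2$, some regular horizontal section has perimeter

$$p\le\tfrac49\sqrt{4\pi^2-u^2}<2L.$$

Its area $a$ then satisfies $\min\{a,L^2-a\}\le p^2/4\pi<0.63$. If $L^2-a<0.63$, every horizontal section would have area at least $a-u/2>2.6$. This contradicts $V\le A/3\le2\pi/3$. Hence $4\pi a\le p^2$.

Unroll the nucleus vertically, discard the part above this section, and lower balls onto the rest as in Section III C 1. The balls stopped by the cut face account for an area of at most $a+pt+O(t^2)$. The others account for at most $(1+t)^2(|U|-a)$.

Every vertical line through $U$ that misses the section crosses $\Sigma$ at least twice per period, so $|U|-a\le u/2$. Equation (6) therefore holds with $\beta=p+u$, and

$$4\pi L^2\le(p+u)^2+p^2+2\pi u\le\frac{49u^2+128\pi^2}{81}+\frac89u\sqrt{4\pi^2-u^2}+2\pi u .$$

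The last expression increases on $[0,2\pi/\sqrt3]$ and is below 63 at the endpoint. But $4\pi L^2\ge81\pi/4>63.6$. This contradiction proves part (c). ∎

### E. Comparison with Published Ice Nucleation Rates

If the size dependence of the kinetic prefactor is neglected, Eq. (7) predicts that the logarithm of the rate $\mathcal J$ falls linearly with $L$ and levels off at $L_c$. The slope of $\ln\mathcal J$ is $-\Delta G_\infty/(k_BTL_c)$. We use Table I of Ref. [3] for a rough consistency check.

The three smallest substrates, $L=3.187$, $3.380$ and $3.606$ nm, have $\log_{10}\mathcal J=12.62$, $11.54$ and $10.00$. The line through the outer two points has slope $-6.3\ \mathrm{nm}^{-1}$ and passes through $11.41$ at the middle one. It reaches $8.26$, the mean for $5\ \mathrm{nm}<L<8\ \mathrm{nm}$, at $L_c\approx3.9$ nm. This gives $\Delta G_\infty\approx56\,k_BT$. Taking the rate of the largest box as the plateau instead gives $3.6$ nm and $52\,k_BT$.

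Both numbers can be estimated independently from the critical size in large boxes, $N^*\approx275$. The water model melts at $274.6$ K with an enthalpy of $1.26$ kcal/mol [24], so $|\Delta\mu|\approx0.39\,k_BT$ at 235 K. This gives $\Delta G_\infty=N^*|\Delta\mu|/2\approx54\,k_BT$. The contact angle was not reported. With $\rho_s\approx33\ \mathrm{nm}^{-3}$, Eq. (7) gives $L_c\approx4.2$ nm at $90^\circ$ and $3.7$ nm at $120^\circ$.

The critical sizes agree less well. A ridge contains $N^*L/(2L_c)$ molecules, about 113 in the smallest box, whereas 145 were observed. The observed size also rises gradually instead of doubling at $L_c$. Finally, Eq. (7) is constant above $L_c$. The weak $1/L$ drift reported for large substrates must therefore arise outside a capillary barrier with fixed material parameters.

## IV. A Procedure to Quantify and Avoid Spanning Artifacts

The theorem leads to the following steps.

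1. Estimate $V^*$ and $A^*$ from a compact critical seed, or from $N^*$ and $\theta$. Compute $L_c=2V^*/A^*$ and $\Delta G_\infty=\rho_s|\Delta\mu|V^*/2$.

2. If $L<L_c$, within the range of the theorem, the classical barrier in the box is too low by exactly $\Delta G_\infty(1-L/L_c)$.

3. To place the ridge at least $Mk_BT$ above the cap, choose $L\ge L_c(1+Mk_BT/\Delta G_\infty)$. For $\theta\le\pi/2$, the same margin holds against every spanning critical nucleus. It also holds in homogeneous nucleation, provided that the required length is at most $\pi R$.

4. Apply the proximity and density tests of Ref. [3] as well. They probe the width of the interface, which the capillarity model omits.

No rule of the form $L\ge D+2l_d$ can replace these steps. By Eq. (4), such a box loses a fraction of the barrier that tends to at least $1-8/(3\pi)\approx15\%$ as the nucleus grows. For a hemisphere, the rule fails once $R>3l_d$, or about 2.3 nm with the decay length of Ref. [3]. Moreover, the cap remains a critical nucleus throughout $D<L<L_c$. A calculation seeded with it can show neither spanning nor proximity, even though the box has a lower barrier.

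The fixed-volume criterion errs in the other direction. A cap and a ridge of volume $W$ have $P=3W$ and $P=2\sqrt{B_0LW}$, respectively. These are equal at $L=9L_c/8$ for every contact angle. The true threshold thus needs 21% less substrate area, or 30% less volume in a cubic box.

## V. Conclusion

We have determined the classical nucleation barrier in a periodic box over all smooth embedded critical nuclei. It is proportional to $L$ below $L_c=2V^*/A^*$ and equals its macroscopic value above $L_c$. Undulating ridges, perforated films and triply periodic networks never provide a lower saddle in the ranges covered. Within the model, the empirical spanning test becomes a sharp criterion with an explicit error, and it can be evaluated before any rate is computed.

The result assumes a sharp isotropic interface without line tension, and it concerns the barrier rather than the kinetic prefactor. It does not cover substrates narrower than the cap or cubic boxes smaller than $9R/4$. Extending it to faceted nuclei, and computing the relative prefactor of the cap and the ridge, are natural next steps.

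## Appendix A: The Bound on $I(\eta)$

Clearly $I(0)=W$ and $I(1)=0$, so let $0<\eta<1$. The section of the cap at $t$ is cut from a disc of radius $r=\sqrt{1-t^2}$. We have $dB/d(r^2)=\alpha$, where $\alpha=\arccos(c/r)$ is the half-angle of its free arc, and $\alpha=\pi$ if $r\le-c$.

*Case $c\le0$.* Here $\alpha$ is nonincreasing in $r$, so $B$ is concave in $t^2$. For $t=\sqrt{1-\eta}\,u$ with $0<u<1$, this gives $B(t)-\eta B_0\ge(1-\eta)B(u)$. Also $B(t)>B(u)$. Substitution in Eq. (10) gives $I>2(1-\eta)\int_0^1B(u)\,du=(1-\eta)W$.

*Case $c>0$.* Define $t(u)<u$ by $B(t)=\eta B_0+(1-\eta)B(u)$. Then $B'(t)\,dt=(1-\eta)B'(u)\,du$ and $B_0-B(t)=(1-\eta)(B_0-B(u))$. Therefore

$$I=2(1-\eta)\int_0^{D/2}B(u)\,\frac{\psi(t(u))}{\psi(u)}\,du,\qquad\psi=\frac{\sqrt{B(B_0-B)}}{|B'|}.$$

It suffices to show that $\psi$ strictly decreases. Since $|B'|=2\alpha t$,

$$4\psi^2=\frac{B}{\alpha^2}\cdot\frac{B_0-B}{t^2},\qquad B=c^2(\alpha\sec^2\alpha-\tan\alpha).$$

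Now $\alpha<\pi/2$ decreases with $t$. The first factor increases with $\alpha$, because the Taylor series of $\tan\alpha$ has nonnegative coefficients. The second factor is the mean of $\alpha$ over $r^2\in[1-t^2,1]$. Both factors thus decrease with $t$.

## Appendix B: Evaluation of Eq. (19)

For $0\le x\le1$ and $2\le L\le\pi$, define

$$\Phi(x)=\int_0^{S_L}\min\{G,(1+\delta)x\}\,ds-(1+3\delta)L\int_0^x\sqrt{1-y^2}\,dy .$$

We have $G\le1+\delta$ and $w=\pi/4+\int_0^{|c|}\sqrt{1-y^2}\,dy$. Equation (19) thus reads $(1+3\delta)(F-Lw)\ge\Phi(1)+\Phi(|c|)$.

For $(1+\delta)x<2t_0$, we have $\Phi'\ge(1+\delta)S_L-(1+3\delta)L>0$, because $S_L\ge1.153L$.

For larger $x$, write $(1+\delta)x=g(t)$ with $t_0<t<1$. The set $\{G>g(t)\}$ has length $\Lambda(t)=\min\{\pi(1-t^2),L\sqrt{1-t^2}\}$. Also

$$(1+\delta)^2(1-x^2)=(1-t^2)(1-\delta^2/t^2)\ge(1-t^2)(1-\delta).$$

Consequently

$$\Phi'\le\frac{L\sqrt{1-t^2}}{1+\delta}\Big[(1+\delta)^2-(1+3\delta)\sqrt{1-\delta}\Big]<0,$$

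since the two terms in the bracket are $1.109$ and $1.128$. So $\Phi$ rises from $\Phi(0)=0$ and then falls, and it suffices to prove $\Phi(1)>0$.

Integrating over the level sets of $G$ gives

$$\Phi(1)=2t_0S_L+\int_{t_0}^1\Lambda(t)\Big(1-\frac{\delta}{t^2}\Big)dt-\frac\pi4(1+3\delta)L .$$

This is concave in $L$, so only the endpoints need checking. On the two branches of $\Lambda$, the antiderivatives are

$$\pi\Big[(1+\delta)t-\frac{t^3}3+\frac\delta t\Big]\quad\text{and}\quad L\Big[\Big(\frac t2+\frac\delta t\Big)\sqrt{1-t^2}+\Big(\frac12+\delta\Big)\arcsin t\Big].$$

At $L=\pi$ the first branch applies throughout, and $\Phi(1)\approx1.9115+0.9562-2.8590>0.008$. At $L=2$ the second branch applies below $t=\sqrt{1-4/\pi^2}$ and the first above it, and $\Phi(1)\approx1.0608+0.6240+0.1407-1.8201>0.005$. Each term is rounded to four decimals, so rounding cannot affect either sign.

## Appendix C: Critical Nuclei of Rank One

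Let a critical nucleus of rank one be detached, or attached with $c\ge0$. We adapt an argument of Ritoré and Ros for tori [23] to allow a contact line.

If the nucleus is detached, reflection in planes parallel to $x$ shows that $\Sigma$ is a surface of revolution, and hence a torus. If it is attached, $\Sigma$ is a graph with $n_z>0$ in its interior, as in Section III C 2. Reflection in the planes $y=\mathrm{const}$ [17] shows that each line parallel to $y$ in the substrate meets the covered region in one interval. So $\Sigma$ is an annulus.

The contact line is a line of curvature. The holomorphic Hopf differential therefore lives on a torus in both cases, after doubling the annulus. It is not identically zero, since $\Sigma$ is not spherical, so it has no zeros.

Write the principal curvatures as $1\pm h$ with $h=e^\omega>0$. Multiplying the metric by $h$ makes it flat with geodesic boundary. Hence

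$$\nabla^2\omega=2(1-h^2),\qquad\partial_\nu\omega=-2k_g,$$

where $k_g$ is the geodesic curvature of $\Gamma$.

In the attached case, $n_z-z-c$ vanishes on $\Gamma$ and has Laplacian $-2h^2n_z\le0$. It is thus nonnegative, and its conormal derivative $(1-\kappa_\nu)\sin\theta$ is nonpositive. It follows that $\kappa_\nu=1+h$ and $k_g=(1-h)\cot\theta$.

Put $f=\sinh(\omega/2)$. Using $\tanh(\omega/2)=(h-1)/(h+1)$, we find

$$\nabla^2f+|\mathrm{II}|^2f=\Big[(h-1)^2+\tfrac14|\nabla\omega|^2\Big]f,\qquad\partial_\nu f=\kappa_\nu\cot\theta\,f .$$

If $f$ changed sign, its positive and negative parts would be two disjointly supported functions with $Q<0$. There would then be two unstable modes, so $h-1$ does not change sign. The Gauss–Bonnet formula with $\chi=0$ gives $\int_\Sigma(1-h^2)=0$. Therefore $h\equiv1$, and $\Sigma$ lies on a circular cylinder of radius $1/2$.
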